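\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The angel wins above the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each edge of $\bbZ^d$ independently with probability $p$. An angel walks on
the remaining edges, with a bounded range per turn, and a devil removes one vertex
per turn. We show that for every $p>p_c$ an angel of large enough range escapes
forever. In the plane, the smallest sufficient range is the correlation length,
up to constant factors.

The same method applies to the Maker--Breaker percolation game on a random board.
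If Maker claims $m$ edges per turn against Breaker's one, her threshold
probability on $\bbZ^2$ is at most $1/2+O(\log m/m)$. In particular, it tends to
$1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. Declare each edge of $\bbZ^d$ \emph{open} with probability $p$,
independently. Above the critical value $p_c$, which is $1/2$ in the plane, there
is an infinite open cluster. We ask whether one can still get to infinity in this
cluster while an adversary, who sees everything, slowly destroys it. We treat two
games of this kind. Distances are in the maximum norm.

\subsection{The angel}

\begin{definition}
Both players see the open edges. All vertices are initially white, and the angel
chooses her starting vertex. In each round the devil first makes one vertex
black. Then the angel of \emph{range} $J$ must walk from her position $u$ to
another vertex. Her path must be open, must stay within distance $J$ of $u$, and
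must be white apart from $u$. She wins if she can move forever.
\end{definition}

For $p=1$, and an angel who may fly over black vertices, this is the angel problem
of~\cite{BCG,Conway}. It was solved in the plane by Bowditch, G\'acs, Kloster and
M\'ath\'e~\cite{Bowditch,Gacs,Kloster,Mathe}. Their theorems start from an empty
board. On a percolation cluster there are obstacles of positive density from the
start, including dead ends of every size.

\begin{theorem}\label{t.angel}
For every $d\ge2$ and $p>p_c$ there is a $J$ such that almost surely the angel of
range $J$ has a winning strategy.
\end{theorem}

A move needs at most $(2J+1)^d$ edges. So the usual angel of some finite power,
measured in the graph distance of the cluster, also wins. For $p<p_c$ she clearly
loses.

In the plane we find the order of the range she needs. Let $L(p)$ be the least
$\ell\ge1$ such that $[-2\ell,2\ell]\times[-\ell,\ell]$ has an open left--right
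crossing with probability at least $1-\eta/2$. Here $\eta$ is a small absolute
constant, fixed in~\eqref{e.param}. Up to constant factors, $L(p)$ is the usual
correlation length as $p\downarrow1/2$; see~\cite{Kesten,Nolin}.

\begin{theorem}\label{t.range}
There are constants $c,C>0$ such that for $d=2$ and every $p>1/2$, almost surely
the angel wins if $J\ge CL(p)$ and the devil wins if $J\le cL(p)$.
\end{theorem}

\subsection{Maker and Breaker}

The second game is due to Day and Falgas-Ravry~\cite{DF}.

\begin{definition}
In the \emph{$(m,b)$ game}, Maker sees the open edges and chooses a vertex $v$. In
each round she claims $m$ unclaimed open edges, and then Breaker claims $b$.
Breaker wins if at some time the deletion of his edges leaves $v$ in a finite
open cluster. Otherwise Maker wins.

Let $p_m$ be the infimum of those $p$ for which Maker almost surely has a winning
strategy in the $(m,1)$ game on $\bbZ^2$.
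\end{definition}

Dvo\v r\'ak, Mond and Souza~\cite{DMS} proved $p_1=1$ and
$0.5278\le p_2\le0.9402$, with similar results for other biases. An argument that
counts all dual circuits cannot get below $1-1/\kappa\approx0.62$, however large
$m$ is; here $\kappa$ is the connective constant. We know of no earlier proof
that $p_m\to1/2$.

\begin{theorem}\label{t.maker}\
\begin{enumerate}[(a)]
\item For every $d\ge2$ and $p>p_c$ there is a $C(d,p)$ such that Maker almost
surely wins the $(m,b)$ game whenever $m\ge C(d,p)\,b$.
\item There is a constant $C$ such that for $d=2$ and $p=1/2+\delta>1/2$, Maker
almost surely wins the $(m,1)$ game whenever $m\ge C\delta^{-1}\log(2/\delta)$.
Consequently
\[
 \frac12\le p_m\le\frac12+O\Big(\frac{\log m}{m}\Big).
\]
\end{enumerate}
\end{theorem}

\subsection{Informal idea}

Standard renormalization replaces the cluster by a planar lattice of cells, only
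few of which are bad. It is tempting to count a bad cell as a move of the devil,
made when the angel first comes near it. This fails: bad cells come in clumps of
every size, and a devil who may save up his moves traps any angel.

We therefore begin with a game in which saving up is useless. An explorer grows a
connected set, and may extend it anywhere along its boundary. Each of her steps
either goes farther to the right than ever before, or is charged to an obstacle
next to it. She can be stopped only if the obstacles she has met number at least
a fixed fraction of her steps.

There are two ways to use the explorer.
\begin{enumerate}[1.]
\item The angel has only one position. However, against a fixed strategy of the
devil, we can let the explorer grow a \emph{tree of plays}. One branch will be
infinite. This is a form of M\'ath\'e's reduction to the ``nice
devil''~\cite{Mathe}. Charging steps to the wall being followed is also the idea
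of~\cite{Mathe,Kloster}. For a single move we cross a lightly damaged square along
its undamaged rows and columns, as in~\cite{Gacs}.

\item Maker can act as the explorer directly, provided she defends every cell that
is declared free. Claiming a whole crossing of a cell is too expensive near
criticality. Instead she protects the probability that the crossings survive a
random thinning, by claiming the edges of largest influence. Potentials of this
kind go back to Erd\H os and Selfridge~\cite{ES}. Playing the most pivotal element
is the optimal strategy in the random-turn games of~\cite{PSSW}.
\end{enumerate}

\section{Concepts}

\subsection{Known facts}

Two sites of $\bbZ^2$ are \emph{adjacent} if they are joined by a lattice edge,
and they \emph{touch} if their distance is $1$. Thus a site touches eight others.
Connectedness refers to adjacency. Let $\partial A$ be the set of sites outside
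$A$ that are adjacent to $A$. The \emph{outer boundary} of a finite set $A$
consists of those sites of $\partial A$ that are joined to infinity outside $A$.

We use the following results.
\begin{enumerate}[(F1)]
\item Any two sites of the outer boundary of a finite connected set in $\bbZ^2$
are joined by a sequence of outer boundary sites, each touching the next.
See~\cite{Timar}.

\item Let $d\ge3$ and $p>p_c$. With probability tending to $1$ as
$\ell\to\infty$, the open subgraph of $[-\ell,\ell]^d$ has a component meeting all
$2d$ faces, and every other component has diameter less than $\ell$.
See~\cite[Theorem~7.61]{Grimmett}.

\item (Russo--Seymour--Welsh.) Let $d=2$. For every $\varepsilon>0$ there is an
$\varepsilon'>0$ such that the following holds for all $p$ and $\ell\ge1$.
Suppose that $[-2\ell,2\ell]\times[-\ell,\ell]$ has no open left--right crossing
with probability at least $\varepsilon$. Then with probability at least
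$\varepsilon'$ no open path joins $[-\ell,\ell]^2$ to the boundary of
$[-3\ell,3\ell]^2$. See~\cite{KT}, applied to the dual edges, together with the
Harris inequality.

\item (van den Berg--Kesten.) If two sets are joined by an open path in a finite
region with probability $a$, then they are joined there by $k$ edge-disjoint open
paths with probability at most $a^k$. See~\cite[Section~2.3]{Grimmett}.

\item There is a constant $C_0$ with $L(1/2+\delta)\le(2/\delta)^{C_0}$ for
$0<\delta\le1/2$. See~\cite{Kesten,Nolin}.
\end{enumerate}

\subsection{The growth game}

\begin{definition}
An \emph{explorer} builds connected sets $A_1\subset A_2\subset\dots$ in $\bbZ^2$,
with $A_1=\{o\}$ and $|A_t|=t$. When a site first belongs to $\partial A_t$, her
opponent labels it \emph{free} or \emph{blocked}. The label never changes. She
then obtains $A_{t+1}$ by adding a free site of $\partial A_t$. Let
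$F_t\subset\partial A_t$ be the set of blocked sites at stage $t$.
\end{definition}

\begin{lemma}[Main]\label{l.main}
The explorer has a strategy under which she can continue from $A_t$ whenever
$9|F_t|<t$.
\end{lemma}

\begin{proof}
Take a site of $A_t$ with largest first coordinate, and let $x$ be its right
neighbor. This site is on the outer boundary. If it is free, she adds it; call
this a \emph{record step}.

Suppose that $x$ is blocked but the outer boundary contains a free site. By (F1),
some free site of the outer boundary touches a blocked one. She adds such a free
site; call this a \emph{contact step}.

The remaining case is that the whole outer boundary is blocked. Let $w$ be the
number of columns that meet $A_t$. In each of them, the site just above the
highest site of $A_t$ is on the outer boundary. Hence $w\le|F_t|$. Every record
step entered a new column, so there were at most $w-1$ of them. Every contact step
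added a site touching $F_t$, so there were at most $8|F_t|$ of these. Therefore
$t\le w+8|F_t|\le9|F_t|$.
\end{proof}

\begin{definition}
A set $B\subset\bbZ^2$ is \emph{sparse at $o$} if
\[
 |B\cap(A\cup\partial A)|\le|A|/20
\]
for every finite connected $A$ containing $o$. In particular, then $o\notin B$.
\end{definition}

We will use the main lemma in the following form.

\begin{lemma}\label{l.forever}
Let $B$ be sparse at $o$. If $|F_t\setminus B|\le t/20$ at every stage, then the
explorer continues forever.
\end{lemma}

\begin{proof}
We have $|F_t|\le t/20+t/20<t/9$.
\end{proof}

\section{Parameters and cells}

Fix
\begin{equation}\label{e.param}
 M=180,\qquad Q=1000,\qquad \eta_1=2^{-5500},\qquad \eta=\eta_1/(2Q+1)^2 .
\end{equation}

\begin{lemma}\label{l.sparse}
Let $B\subset\bbZ^2$ be random, with $\Prob(x\in B)\le\eta_1$ for all $x$. Suppose
that the events $x\in B$ are independent for any family of sites at mutual
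distance at least $5$. Then $B$ is sparse at the origin with probability at least
$2/3$.
\end{lemma}

\begin{proof}
A connected set $A$ of size $t$ containing the origin is determined by a walk
around a spanning tree, so there are at most $16^t$ such sets. We have
$|A\cup\partial A|\le5t$. If more than $t/20$ of these sites are in $B$, then more
than $t/500$ of the latter lie in one residue class modulo $5\bbZ^2$. There are at
most $2^{5t}$ choices for this subset. So the probability of failure is at most
\[
 \sum_{t\ge1}\big(16\cdot32\cdot\eta_1^{1/500}\big)^t=\sum_{t\ge1}4^{-t}=1/3.
 \qedhere
\]
\end{proof}

In our applications, the events $x\in B$ will be translates of one event
depending on finitely many edges. By ergodicity, $B$ is then almost surely sparse
at some site.

\begin{definition}
Fix a scale $\ell$. To $z\in\bbZ^2$, called a \emph{cell}, we associate the center
$(\ell z,0,\dots,0)\in\bbZ^d$ and the cube $\Lambda_z$ of radius $2\ell$ around it.
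In the rest of this definition, coordinates are relative to the center.

For $d=2$, the cell is \emph{good} if $[-2\ell,2\ell]\times[-\ell,\ell]$ has an
open left--right crossing and $[-\ell,\ell]\times[-2\ell,2\ell]$ has an open
top--bottom crossing. Let $K_z$ be the union of one crossing of each kind.

For $d\ge3$, the cell is \emph{good} if the event in (F2) holds. Let $K_z$ be the
large component.
\end{definition}

A vertex lies in $\Lambda_z$ for at most five values of each coordinate of $z$,
hence for at most $25$ cells. Cells at distance at least $5$ have disjoint cubes.

\begin{lemma}\label{l.cells}
For a good cell, $K_z$ is a connected open subgraph of $\Lambda_z$. For adjacent
good cells these subgraphs intersect. If $p>p_c$, then $\ell$ can be chosen so that
a cell is good with probability at least $1-\eta$. For $d=2$ we can take
$\ell=L(p)$.
\end{lemma}

\begin{proof}
Let $z'=z+(1,0)$; the vertical case is symmetric. For $d=2$, the horizontal
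crossing of $z$ meets the vertical crossings of both $z$ and $z'$, by planarity.

For $d\ge3$, the graph $K_z$ contains a path across the part $0\le x_1\le\ell$ of
$[-\ell,\ell]^d$. This path lies in the cube of radius $\ell$ around the center of
$z'$ and has diameter at least $\ell$. So it belongs to $K_{z'}$.

The probability bound follows from (F2) or from the definition of $L(p)$.
\end{proof}

\section{The angel's strategy}

We prove Theorem~\ref{t.angel} and the first half of Theorem~\ref{t.range}. Choose
$\ell$ by Lemma~\ref{l.cells} and let $J\ge4Q\ell$.

\subsection{Blocks}

\begin{definition}
The \emph{block} $x\in\bbZ^2$ consists of the cells in $Qx+\{-Q,\dots,Q\}^2$. It
has $2Q+1$ rows and $2Q+1$ columns. It is \emph{sound} if all its cells are good.
Its \emph{territory} $T(x)$ is the union of the cubes of its cells.

A cell is \emph{clean} if its cube contains no black vertex. A row or column of a
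block is clean if all its cells are clean.
\end{definition}

A vertex lies in at most nine territories. Two adjacent blocks share $Q+1$ whole
rows or $Q+1$ whole columns.

The angel must rest in places where one more black vertex cannot shut her in.

\begin{definition}
Let $z_{-Q},\dots,z_Q$ be a row of a sound block. Fix a self-avoiding path $\gamma$
from $K_{z_{-Q}}$ to $K_{z_Q}$ inside $\bigcup_iK_{z_i}$. On $\gamma$, fix a vertex
whose first coordinate equals that of the center of $z_0$. This vertex is the
\emph{perch} of the row.

The angel is \emph{perched in} a block if she stands on the perch of one of its
clean rows.
\end{definition}

\begin{lemma}\label{l.move}
Let $x,y$ be adjacent sound blocks. Suppose that the angel is perched in $x$ and
the devil makes a move. If after this move each of $T(x),T(y)$ contains at most
$M$ black vertices, then she can become perched in $y$ in one move.
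\end{lemma}

\begin{proof}
Let $u$ be her perch, $z_{-Q},\dots,z_Q$ its row, and $w$ the new black vertex. We
have $u\in K_{z_i}$ for some $|i|\le2$. We first show that, up to reflection, the
cells $z_7,\dots,z_Q$ are still clean and she can walk to $K_{z_Q}$.

If $|w_1-u_1|>4\ell$, we may assume that $w$ is to the left of $u$. Then
$z_{-2},\dots,z_Q$ are clean, and she walks through their subgraphs.

If $|w_1-u_1|\le4\ell$, then all $z_i$ with $|i|\ge7$ are clean. Since $\gamma$ is
self-avoiding, one of its two halves starting from $u$ is white apart from $u$.
She follows this half to its end.

Each of the two blocks has at most $5M=900$ unclean rows and at most $900$ unclean
columns. Since $Q-6>900$, one of $z_7,\dots,z_Q$ lies in a clean column of $x$.
Within each block, clean rows and clean columns exist, and together they form a
connected set of cells. One of the $Q+1$ rows or columns shared by the two blocks
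is clean.

By Lemma~\ref{l.cells}, she can therefore walk on white vertices to the perch of
any clean row of $y$. She chooses one whose height differs by at least $5$ from
that of her old row, so the new perch is not $u$. The walk stays in
$T(x)\cup T(y)$, whose diameter is at most $(3Q+4)\ell\le J$.
\end{proof}

\subsection{A tree of plays}

Let $B$ be the set of unsound blocks. By~\eqref{e.param} and
Lemma~\ref{l.sparse}, almost surely $B$ is sparse at some $o$. The angel starts on
a perch of $o$.

If she loses a play, she does so at a finite time. The game is therefore
determined, by the Gale--Stewart theorem. So it is enough to fix an arbitrary
strategy of the devil and find an infinite play against it.

Run the growth game from $o$. To $o$ and to every free site $x$ we will attach a
finite play $\pi(x)$ that follows the devil's strategy. At its end:
\begin{enumerate}[(a)]
\item the angel is perched in $x$, and the devil is to move;
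\item $T(x)$ contains fewer than $M$ black vertices.
\end{enumerate}
For $o$ we take the empty play. When $x$ joins the explorer's set, let $w(x)$ be
the devil's answer to $\pi(x)$, and put
\[
 D_t=\{w(x):x\in A_t\}.
\]

Let $x$ be the site that joined at stage $t$, with $x=o$ for $t=1$. Let $y$ be a
site that enters $\partial A_t$ at this stage; it is adjacent to $x$. We label $y$
blocked if it is unsound or if $|D_t\cap T(y)|\ge M$.

Otherwise we label $y$ free and call $x$ its \emph{parent}. We obtain $\pi(y)$ from
$\pi(x)$ by appending $w(x)$ and the move of Lemma~\ref{l.move}. This is possible.
Indeed, by (b), at most $M$ vertices of $T(x)$ are black after $w(x)$. Also, every
black vertex of this play is the answer $w(x')$ for $x'=x$ or for an ancestor $x'$
of $x$, so it belongs to $D_t$. Thus $T(y)$ contains fewer than $M$ black vertices.
The lemma applies, and $\pi(y)$ satisfies (a) and (b).

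Since $|D_t|\le t$ and a vertex lies in at most nine territories,
\[
 |F_t\setminus B|\le9t/M=t/20 .
\]
By Lemma~\ref{l.forever} the explorer never stops. The parent relation then
defines an infinite tree of degree at most four, which has an infinite branch. The
plays along this branch extend one another and form an infinite play. This proves
Theorem~\ref{t.angel}, and the first half of Theorem~\ref{t.range} with $C=4Q$.

\section{The devil's fence}

We finish the proof of Theorem~\ref{t.range}. Let $\varepsilon'\le1$ be given by
(F3) for $\varepsilon=\eta/2$, and let $c=\varepsilon'/128$. Suppose that
$1\le J\le cL(p)$, and put $\ell=L(p)-1$. Then $\ell\ge L(p)/2$, so
$J\le\varepsilon'\ell/64$. By the minimality of $L(p)$, the hypothesis of (F3)
holds at scale $\ell$.

For a vertex $a$, consider the open paths in $a+[-3\ell,3\ell]^2$ that join
$a+[-\ell,\ell]^2$ to the boundary of the larger square. Let $N_a$ be the largest
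number of edge-disjoint such paths. By (F3) and (F4),
$\Prob(N_a\ge k)\le(1-\varepsilon')^k$, so $\mathbb E N_a\le1/\varepsilon'$. By
Menger's theorem, some set of $N_a$ edges meets all these paths.

Take such a set for each of the $8n$ points $a\in\ell\bbZ^2$ on the boundary of
$[-n\ell,n\ell]^2$. The \emph{$n$th fence} consists of all endpoints of these
edges. Its expected size is at most $16n/\varepsilon'$. With probability at least
$1/2$, its size is therefore at most $32n/\varepsilon'$. For $n=4,16,64,\dots$ the
fences depend on disjoint sets of edges. So almost surely the bound holds for
infinitely many $n$.

After seeing the angel's starting vertex, the devil chooses a very large such $n$
and blackens the fence. Meanwhile she moves a distance of at most
$32nJ/\varepsilon'\le n\ell/2$. She is therefore still at distance less than
$(n-3)\ell$ from the origin.

Every open path from there to the boundary of $[-n\ell,n\ell]^2$ contains one of
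the paths considered above, for some $a$. So it uses an edge with two black
endpoints. The angel is thus confined to a finite set, and the devil wins by
blackening that set.

\section{Maker's strategy}

We prove Theorem~\ref{t.maker}. We imagine that every play goes on forever. It is
enough to show that $v$ lies in an infinite cluster of open edges that Breaker
never claims. If our strategy uses fewer than $m$ edges in a round, Maker claims
the rest arbitrarily.

\subsection{Maker as the explorer}\label{ss.explorer}

This time the growth game is played on cells. We will specify a set $B$ of cells,
sparse at some $o$, and a way to \emph{defend} a cell.

Maker defends $o$ in the first round. In each round she makes $500b$ steps of the
growth game. A new boundary cell $z$ is labeled blocked if $z\in B$, or if Breaker
has already claimed an edge of $\Lambda_z$. Otherwise it is labeled free, and she
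starts to defend it at once. So she starts to defend at most $2000b+5$ cells per
round.

At a stage $t$ belonging to round $i$ we have $t>500b(i-1)$. Breaker has claimed
$b(i-1)$ edges, each lying in at most $25$ cubes. Hence
$|F_t\setminus B|\le t/20$. By Lemma~\ref{l.forever}, the defended cells include an
infinite connected set containing $o$.

For part (a), choose $\ell$ by Lemma~\ref{l.cells} and let $B$ be the set of cells
that are not good. It is almost surely sparse at some $o$. Maker chooses
$v\in K_o$, and defends $z$ by claiming all edges of $K_z$. This takes at most
$2005b\cdot d(4\ell+1)^d$ edges per round. By Lemma~\ref{l.cells}, it joins $v$ to
infinity.

\subsection{Defending an increasing event}

For part (b) we need a cheaper defense. Let $X$ be a finite set, let $\mathcal E$
be an increasing family of subsets of $X$, and let $0<q<1$.

\begin{definition}
Suppose that some elements of $X$ are \emph{reserved}, some are \emph{deleted}, and
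the others are \emph{undecided}. Form a random set by taking all reserved
elements, and each undecided one independently with probability $1-q$. The
\emph{value} $\Phi$ is the probability that this set belongs to $\mathcal E$.

The \emph{influence} $I_e\ge0$ of an undecided element $e$ is the value with $e$
reserved minus the value with $e$ deleted.

A \emph{reinforcement} of length $s$ consists of reserving, $s$ times in
succession, an undecided element of currently largest influence. It stops early if
no undecided element is left.
\end{definition}

Reserving $e$ increases the value by $qI_e$, and deleting $e$ decreases it by
$(1-q)I_e$.

\begin{lemma}\label{l.reinforce}
A reinforcement of length $s$, followed by the deletion of one undecided element,
decreases the value by at most $(1-q)^s$.
\end{lemma}

\begin{proof}
Let $e$ be the deleted element and $I\le1$ its influence just before the deletion.
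Since $e$ was undecided throughout, the reinforcement made all $s$ reservations.

Consider the reservation of an element $f$. By conditioning on $f$ and using that
influences are nonnegative, we see that the influence of $e$ before this
reservation is at least $1-q$ times its influence after it. So just before the
$j$th reservation, counted from the end, the influence of $e$ was at least
$(1-q)^jI$. The element reserved at that moment had at least this influence. The
total gain is therefore at least
\[
 \sum_{j=1}^sq(1-q)^jI=(1-q)I-(1-q)^{s+1}I .
\]
The deletion loses $(1-q)I$.
\end{proof}

\subsection{Proof of part (b)}

Put
\[
 p'=\frac12+\frac\delta2,\qquad q=1-\frac{p'}p\ge\frac\delta2,\qquad
 \ell=L(p'),\qquad n=50\ell^2,\qquad s=\big\lceil q^{-1}\log(4n^2)\big\rceil .
\]
A cube $\Lambda_z$ has at most $n$ edges and at most $n$ vertices, and
$n(1-q)^s\le1/(4n)$.

For a cell $z$, let $X_z$ be the set of open edges of $\Lambda_z$. Let
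$\mathcal E_z$ consist of the subsets of $X_z$ that contain both crossings required
of a good cell. Let $\Phi_z$ be the value when all elements are undecided. It
depends only on the edges in $\Lambda_z$.

Keeping each open edge with probability $1-q$ gives percolation with parameter
$p'$. Hence $\mathbb E(1-\Phi_z)\le\eta$. So the set
\[
 B=\{z:\Phi_z<1/2\}
\]
contains each cell with probability at most $2\eta\le\eta_1$. Almost surely it is
sparse at some $o$.

Since $\Phi_o\ge1/2$, there is a vertex $v\in\Lambda_o$ with the following
property: with probability at least $1/(2n)$, the random subset of $X_o$ contains
two crossings as above whose union contains $v$. Maker chooses this $v$, and
replaces $\mathcal E_o$ by the corresponding smaller increasing family. Now every
cell outside $B$ has initial value at least $1/(2n)$.

She plays as in Subsection~\ref{ss.explorer}, with $b=1$. For each defended cell
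she keeps a separate account of reserved and deleted edges. She claims every edge
she reserves, unless she already owns it. The deleted edges are those of Breaker.
By the labeling rule, there are none when the defense starts.

She makes a reinforcement of length $s$ in a cell when its defense starts, and
another after each move of Breaker in its cube. An edge taken by Breaker is not
hers, so it was undecided in every account concerned. In one round she makes at
most $2005+25$ reinforcements. By (F5),
\[
 2030\,s\le C\delta^{-1}\log(2/\delta)
\]
for an absolute constant $C$, so she has enough edges.

Breaker moves at most $n$ times in any one cube. By Lemma~\ref{l.reinforce}, the
value of a defended cell never falls below
\[
 \frac1{2n}-n(1-q)^s\ge\frac1{4n}>0 .
\]
Since $\mathcal E_z$ is increasing, the set of edges of $X_z$ that Breaker never
claims belongs to $\mathcal E_z$.

Thus every defended cell keeps both of its crossings forever, and those of $o$ can
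be chosen to contain $v$. By Lemma~\ref{l.cells}, the crossings along an infinite
connected set of defended cells join $v$ to infinity. So Maker wins.

The upper bound on $p_m$ follows by taking $\delta=C'\log m/m$ with a large
constant $C'$. The lower bound holds because there is no infinite cluster for
$p<1/2$. This proves Theorem~\ref{t.maker}.

\section{Conclusions}

In both games, a sufficiently slow adversary leaves the percolation threshold
where it was. Two quantitative questions remain.

We have not proved a lower bound matching Theorem~\ref{t.maker}(b). We expect
$p_m-1/2$ to be of order $1/m$, since a crossing at the correlation length has
about $1/\delta$ pivotal edges.

If the angel's power is counted in edges of the cluster, Theorem~\ref{t.range}
only places the least winning power between constant multiples of $L(p)$ and
$L(p)^2$. Its true order should be the length of a shortest open crossing at scale
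$L(p)$.

\end{document}
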